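\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\BB{\mathcal B}
\newcommand\DD{\mathcal D}
\newcommand\EE{\mathcal E}
\newcommand\FF{\mathcal F}
\newcommand\JJ{\mathcal J}
\newcommand\LL{\mathcal L}
\newcommand\UU{\mathcal U}
\newcommand\XX{\mathcal X}
\newcommand\YY{\mathcal Y}
\newcommand\ZZ{\mathcal Z}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\step[1]{\medskip\noindent{\sl Step #1.}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\setlist[enumerate]{wide,labelindent=0cm,label=\textnormal{(\arabic*)},itemsep=3pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
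\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Local and global stability for the Keller-Segel equation]
{Local and global self-similar stability for the parabolic-parabolic Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic-parabolic Keller-Segel equation, self-similar profile, large data, optimal decay, nonlinear stability}
\subjclass[2020]{35B35, 35B40, 35K45, 35Q92}

\begin{document}

\begin{abstract}
The self-similar profiles of the planar parabolic-parabolic Keller-Segel equation are known to be exponentially stable when both the time scale $\eps$ and the perturbation are small. We relax each of these two restrictions. We prove that all the profiles are locally exponentially stable if and only if $\eps\le1/2$, and that those of mass at most $5\pi$ are so for every $\eps>0$. We then consider arbitrarily large data of mass below $8\pi$ in a weighted space. For every $\eps>0$ the solution decays at the self-similar rate, and for small $\eps$ it converges exponentially fast to the profile in self-similar variables. No symmetry is assumed.
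\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{eq:KS}
\left\{
\begin{aligned}
\partial_t f&=\Delta f+\Div(xf-f\nabla u),\\
\eps\,\partial_t u&=\Delta u+f+\eps\,x\cdot\nabla u,
\end{aligned}
\right.
\qquad t>0,\ x\in\R^2,
\end{equation}
for a cell density $f$ and a chemical concentration $u$, with time scale $\eps>0$. It is the Keller-Segel model \cite{KS}
\begin{equation}\label{eq:KSstd}
\partial_\tau F=\Delta F-\Div(F\nabla V),\qquad \eps\,\partial_\tau V=\Delta V+F,
\end{equation}
written in the self-similar variables $F(\tau,e^tx)=e^{-2t}f(t,x)$, $V(\tau,e^tx)=u(t,x)$, $e^{2t}=1+2\tau$. The mass $M=\int f$ is conserved.

Alvarez Borges, Carrapatoso and Mischler \cite{ACM} proved that a given steady state of \eqref{eq:KS} is exponentially stable if $\eps$ is small and the perturbation is small. The radial case had been treated in \cite{CM}. Both works perturb from the parabolic-elliptic equation $\eps=0$, which is well understood \cite{BDP,BKLN,CD,EM}. Our aim is to find how large $\eps$ may be, and to treat data far from the steady state.

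For $\eps>0$, rather little is known about large solutions. They are global when $M<8\pi$ \cite{CC,Miz}, but the estimates behind this fact are not uniform in time. Self-similar decay has been obtained for small data or for large $\eps$ \cite{Nai,CEM,BGK}. Corrias, Escobedo and Matos \cite{CEM} give a convergence result, without rate, for solutions that are assumed to decay at the self-similar rate (see Remark~\ref{rem:CEM}). Very recently Hosono \cite{Hos} proved that radial solutions with $M<8\pi$ are bounded, for the system with a degradation term, and pointed out that boundedness in the whole subcritical range had remained open.

\smallskip
We recall the description of the steady states from \cite{NSY,BCD}. For $\eps,a>0$ there is a unique smooth radial steady state $(Q,P)$ of \eqref{eq:KS} with
\[
Q=a\,e^{P-P(0)-|x|^2/2},\qquad P(x)\to0\ \text{ as }|x|\to\infty .
\]
We call it a \emph{profile}. Its mass $M_\eps(a)$ is continuous in $a$, and tends to $0$ as $a\to0$ and to $8\pi$ as $a\to\infty$. For $\eps\le1/2$, each $M\in(0,8\pi)$ is the mass of exactly one profile \cite{CEM}. The normalization of \cite{ACM}, with drift $\mu x$ and $Q(0)=8$, reduces to ours with $a=8/\mu$ by the change of variables $(t,x)\mapsto(\mu t,\sqrt\mu\,x)$.

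The perturbation $(g,v)=(f-Q,u-P)$ solves
\begin{equation}\label{eq:pert}
\partial_t(g,v)=\LL(g,v)-(\Div(g\nabla v),0),
\end{equation}
where
\[
\LL(g,v):=\Big(\Delta g+\Div(xg-g\nabla P-Q\nabla v),\ \tfrac1\eps(\Delta v+g)+x\cdot\nabla v\Big).
\]
Throughout the paper we fix $k>3$ and $s\in(0,1)$, and we use the Hilbert spaces
\[
\XX:=L^2_k\times(\dot H^s\cap\dot H^1),\qquad \YY:=H^1_k\times(\dot H^s\cap\dot H^2),\qquad \XX_0:=\Big\{(g,v)\in\XX;\ \int g=0\Big\}.
\]
Here $\|g\|_{L^2_k}=\|\la x\ra^kg\|_{L^2}$ and $\|g\|_{H^1_k}^2=\|g\|_{L^2_k}^2+\|\nabla g\|_{L^2_k}^2$. These are the spaces of \cite{ACM}. The unknown there is $(g,v-\kappa*g)$, with $\kappa=-\frac1{2\pi}\log|x|$. This gives equivalent norms, because $g\mapsto\kappa*g$ is bounded from the mean zero functions of $L^2_k$ into $\dot H^s\cap\dot H^2$. By a solution we always mean a solution in $C_t(\XX)\cap L^2_{t,\rm loc}(\YY)$.

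\smallskip
Our first result concerns the size of $\eps$.

\begin{theo}\label{theo:local}
Assume that one of the following conditions holds:
\[
{\rm(i)}\ \ \eps\le1/2;\qquad\quad{\rm(ii)}\ \ M_\eps(a)\le5\pi;\qquad\quad{\rm(iii)}\ \ a\le\eps .
\]
Then there are $\eta_0,\lambda,C>0$ such that, for any $(g_0,v_0)\in\XX_0$ with $\|(g_0,v_0)\|_\XX\le\eta_0$, equation \eqref{eq:pert} has a unique global solution, and
\begin{equation}\label{eq:local}
\|e^{\lambda t}(g,v)\|_{L^\infty_t(\XX)}+\|e^{\lambda t}(g,v)\|_{L^2_t(\YY)}\le C\|(g_0,v_0)\|_\XX .
\end{equation}
The constant $1/2$ is optimal: for every $\eps>1/2$ there is $a>0$ for which this conclusion is false.
\end{theo}

In the notation of \cite{ACM}, exponential stability thus holds for all $\mu>0$ exactly when $\eps\le1/2$. Case (ii) applies in particular to the classical value $\eps=1$. Case (iii) contains profiles of arbitrarily large mass, since $M_\eps(a)\ge2\pi a\exp\big(-\frac{a\log\eps}{2(\eps-1)}\big)$ by \cite{BCD}.

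The next two results concern data of any size.

\begin{theo}\label{theo:bound}
Let $M_1<8\pi$ and $\eps_1>0$. There is $C_*=C_*(M_1,\eps_1)$ such that, for any $\eps\in(0,\eps_1]$ and any $(f_0,u_0)\in\XX$ with $f_0\ge0$ and $\int f_0\le M_1$, the solution to \eqref{eq:KS} is global and
\begin{equation}\label{eq:bound}
\limsup_{t\to\infty}\Big(\|f(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^\infty}+\int|x|^2f(t)\Big)\le C_* .
\end{equation}
\end{theo}

For \eqref{eq:KSstd} this gives the optimal decay $\|F(\tau)\|_{L^\infty}\le C_*/\tau$ for large $\tau$, with a constant that does not depend on the datum. In contrast with \cite{Hos}, we need no symmetry. On the other hand we need a moment and have no degradation term, so neither result contains the other.

\begin{theo}\label{theo:global}
Let $M_1<8\pi$. There is $\eps_0=\eps_0(M_1)\in(0,1/4]$ with the following property. Let $\eps\in(0,\eps_0]$, let $(Q,P)$ be the profile of mass $M\in(0,M_1]$, and let $\lambda>0$ be given by Theorem~\ref{theo:local}. Then for any $(f_0,u_0)\in\XX$ with $f_0\ge0$ and $\int f_0=M$, there is $C$ such that
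\[
\|(f(t)-Q,u(t)-P)\|_\XX\le Ce^{-\lambda t},\qquad\forall\,t\ge0 .
\]
\end{theo}

Our rate $\lambda$ is not explicit. In the regime of \cite{ACM}, where $a$ is fixed and $\eps$ is small, one recovers the rates of that paper. Indeed $M_\eps(a)\le8\pi a/(1+a)$ for $\eps\le1/4$ by Lemma~\ref{lem:QP}. Hence, by Theorem~\ref{theo:global}, every nonnegative solution of mass $M_\eps(a)$ enters the neighborhood where \cite[Theorem~1.1]{ACM} applies, and then decays like $e^{-\lambda t}$ for any $\lambda<1-s$. For nonnegative densities, the decay in that theorem therefore holds without any smallness of the datum, with a constant depending on the datum.

Two natural questions are not settled here. We do not prove local stability for all the profiles with $\eps>1/2$ and $5\pi<M\le8\pi$, and we do not prove Theorem~\ref{theo:global} for all $\eps$.

\begin{rem}\label{rem:CEM}
The result of \cite{CEM} mentioned above asserts convergence to the profile, for instance for $\eps\le1/2$ and $M<8\pi$, under the a priori assumption of optimal decay. Theorem~\ref{theo:bound} provides this decay. Granting that result, Proposition~\ref{prop:trap} below would extend Theorem~\ref{theo:global} to all $\eps\le1/2$. We have not checked its proof and nothing in this paper depends on it. We identify the limit by a separate argument, which is the only place where $\eps$ has to be small.
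\end{rem}

The proof of Theorem~\ref{theo:local} is not perturbative. It rests on the inequality
\[
\int Q\,|v-\la v\ra_Q|^2<\int|\nabla v|^2+\eps\int|v|^2 ,
\]
which makes $\LL$ dissipative for the linearization of the Wasserstein$\,\times L^2$ metric. This is the metric for which \eqref{eq:KSstd} is a gradient flow \cite{BCKKLL}. The idea of deriving a spectral gap from a functional inequality attached to the profile is used in \cite{CD} for $\eps=0$. We prove the inequality with the cumulated densities of \cite{BCD} and an isoperimetric comparison in the spirit of \cite{Ban}. The nonlinear step is the one of \cite{ACM}.

For Theorem~\ref{theo:bound} we bound a free energy by its dissipation, as is done for radial solutions in \cite{Hos}. Radial symmetry is replaced by a coercivity inequality, Lemma~\ref{lem:coer}, whose elliptic case is essentially contained in the work of Ataei, Lundholm and Nguyen \cite[Theorem~2(i)]{ALN} on self-generated magnetic fields.

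\medskip
Section~\ref{sec:QP} studies the profiles and Section~\ref{sec:ineq} contains the functional inequalities. Section~\ref{sec:lin} deals with the linearized system. Theorems~\ref{theo:local}, \ref{theo:bound} and \ref{theo:global} are proved in Sections~\ref{sec:local}, \ref{sec:bound} and \ref{sec:global} respectively.

We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm and $\|\cdot\|_Q$ for the $L^2(Q\,dx)$ norm. We set $\la v\ra_Q:=\int Qv/\int Q$ and $\Var_Q(v):=\|v-\la v\ra_Q\|_Q^2$.

\section{Estimates on the profiles}\label{sec:QP}

We view radial functions as functions of $z:=|x|^2/2$, and a prime denotes $d/dz$. We set
\[
S:=-x\cdot\nabla P,\qquad n(z):=\int_0^zQ,\qquad m:=n(\infty)=\frac{M_\eps(a)}{2\pi},\qquad W(z):=\int_0^z\Big(1-\frac{\eps S}2\Big).
\]
The stationary equations become
\begin{equation}\label{eq:ODE}
Q'=-Q\Big(1+\frac S{2z}\Big),\qquad S'+\eps S=Q,\qquad Q(0)=a,\quad S(0)=0 .
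\end{equation}
The facts in the first lemma are essentially in \cite{BCD}.

\begin{lem}\label{lem:QP}
\begin{enumerate}
\item For $z>0$, there holds
\[
0<Q\le ae^{-z},\qquad m-n<Q,\qquad e^{-\eps z}n\le S\le\min\Big\{n,\ az,\ n\,\frac{1-e^{-\eps z}}{\eps z}\Big\}.
\]
\item There holds $(zQ)'=Q(1-n/2-W)$ and
\begin{equation}\label{eq:Poho}
m\Big(1-\frac m4\Big)=\int_0^\infty(m-n)\Big(1-\frac{\eps S}2\Big)\,dz .
\end{equation}
\item If $\eps\le1/2$, then $m<4$. If $\eps\le1/4$, then $m\le4a/(1+a)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:QP}]
We have $S(z)=\int_0^ze^{-\eps(z-y)}Q(y)\,dy>0$, so that $Q'<-Q$. This gives (1); for the last bound we use Chebyshev's integral inequality, since $Q$ is decreasing and the kernel is increasing in $y$.

Next, $(zQ)'=Q(1-z-S/2)$ and $S=n-\eps\int_0^zS$. This gives the first identity in (2), and thus
\[
n\Big(1-\frac n4\Big)=zQ+\int_0^zQW .
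\]
Letting $z\to\infty$ and integrating by parts, we get \eqref{eq:Poho}.

Let $\eps\le1/2$. As long as $n<4$ we have $\eps S<2$, hence $W>0$. The last identity then prevents $n$ from reaching $4$, at a finite point or at infinity. If $\eps\le1/4$, we use $\eps S\le1$ and $n\le az$ in \eqref{eq:Poho} to get $m(1-m/4)\ge m^2/(4a)$.
\end{proof}

It follows from \eqref{eq:ODE} that $Q$, $P$ and their derivatives have Gaussian decay. In particular $(Q,P)\in\YY$. We now compare $zQ$ with the isoperimetric profile of a round sphere.

\begin{lem}\label{lem:iso}
\begin{enumerate}
\item If $\eps S\le2-b$ on $(0,\infty)$ for some $b\ge0$, then $4zQ\ge(1+b/a)\,n(m-n)$.
\item If $m\le5/2$, then $4zQ\ge n(m-n)$, whatever $\eps>0$ is.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
The function $J:=zQ-n(m-n)/4$ vanishes at $z=0$ and $z=\infty$. As a function of $n\in(0,m)$, it satisfies
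\[
\frac{dJ}{dn}=1-\frac m4-W,\qquad\frac{d^2J}{dn^2}=-\frac{1-\eps S/2}Q .
\]
In case (1) the second derivative is at most $-b/(2a)$, so that $J\ge b\,n(m-n)/(4a)$.

For (2), suppose that $J$ has a negative minimum at some point $z$. Then $W(z)=1-m/4$ and $\eps S(z)\ge2$. Also $4zQ<n(m-n)<mQ$, so that $z<m/4$.

Since $(e^{\eps y}S')'=e^{\eps y}Q'<0$, the function $S$ first increases and then decreases. It is concave while it increases, because $S''=Q'-\eps S'$. Let $z_1\le z$ be the first point where $\eps S=2$. Then $\eps S(y)\ge2y/z_1$ on $[0,z_1]$ and $\eps S\ge2$ on $[z_1,z]$. Therefore $1-m/4=W(z)\le z_1/2<m/8$. This means $m>8/3$, a contradiction.
\end{proof}

The optimality of $1/2$ comes from the following result.

\begin{prop}\label{prop:fold}
Let $\eps>1/2$. Then $M_\eps(a)>8\pi$ for all large $a$. Moreover, there is $a>0$ such that $\LL$ has a nontrivial kernel in $\XX_0$.
\end{prop}

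\begin{proof}[Proof of Proposition~\ref{prop:fold}]
{\sl Step 1.} Suppose that $m\le4$ along a sequence $a\to\infty$, and set $\delta:=4/a$. The functions $q(y):=Q(\delta y)/a$ and $\sigma(y):=S(\delta y)$ solve
\[
q'=-q\Big(\delta+\frac\sigma{2y}\Big),\qquad\sigma'=4q-\eps\delta\sigma,\qquad q(0)=1,\quad\sigma(0)=0 .
\]
They converge locally uniformly to $(1+y)^{-2}$ and $4y/(1+y)$, and hence $n(\delta y)\to4y/(1+y)$. Since $m\le4$, the measure $Q\,dz$ concentrates at the origin with mass $4$. Thus $S\to4e^{-\eps z}$ locally uniformly on $(0,\infty)$.

Because $S\ge e^{-\eps z}n$ and $4\eps>2$, we can fix $y_0\ge1$, $z_0\in(0,1)$ and $c>0$ such that $\eps S/2\ge1+c$ on $[\delta y_0,z_0]$ for large $a$. From \eqref{eq:Poho} and $\int_{z_0}^\infty(m-n)\le Q(z_0)$, we deduce
\begin{equation}\label{eq:contra}
0\le4y_0\delta+Q(z_0)-cK,\qquad K:=\int_{\delta y_0}^{z_0}(m-n)\,dz .
\end{equation}
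Since $S\le4$, the function $z^2e^zQ$ is nondecreasing. Hence $Q\gtrsim\delta z^{-2}$ on $[\delta,2]$, and $K\gtrsim\delta\log(1/\delta)$.

Moreover, $Q/Q(z_0)$ converges on $(0,\infty)$ to a function with logarithmic derivative $-1-2e^{-\eps z}/z$. This limit is $\gtrsim z^{-2}$ near $0$, so $K/Q(z_0)\to\infty$ by Fatou's lemma. The last two facts contradict \eqref{eq:contra}.

\step{2} The function $\eta:=\partial_a\log Q$ solves the Volterra equation
\[
\eta(z)=\frac1a-\int_0^z\frac1{2y}\int_0^ye^{-\eps(y-y')}(Q\eta)(y')\,dy'\,dy .
\]
Thus $|\eta(z)|\le1/a+C\int_0^z(1+|\log y|)\,Q|\eta|\,dy$, and $\eta$ is bounded, locally uniformly in $a$. It follows that $M_\eps$ is differentiable, and that $(\partial_aQ,\partial_aP)$ is a nonzero solution with Gaussian decay of $\LL(g,v)=0$, with $\int\partial_aQ=M_\eps'(a)$. By Step 1 and the limits of $M_\eps$ at $0$ and $\infty$, the function $M_\eps$ attains its maximum, and there $M_\eps'(a)=0$.
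\end{proof}

\begin{rem}
Profiles of mass above $8\pi$ therefore exist exactly when $\eps>1/2$. The threshold $\tau^*$ of \cite{BCD}, for which the computations there suggested a value in $(0.62,0.64)$, is equal to $1/2$. In particular, the inequality $1/2<\tau^*$ printed in the arXiv version of \cite{BCD} has to be read as a non-strict one.
\end{rem}

\section{Functional inequalities}\label{sec:ineq}

We begin with the inequality on which the stability analysis is built.

\begin{prop}\label{prop:key}
Under any of the conditions {\rm(i)}, {\rm(ii)}, {\rm(iii)}, every nonzero $v\in H^1(\R^2)$ satisfies
\begin{equation}\label{eq:key}
\Var_Q(v)<N(v)^2:=\|\nabla v\|_2^2+\eps\|v\|_2^2 .
\end{equation}
Under {\rm(i)}, there is $\gamma<1$ such that $\Var_Q(v)\le\gamma^2N(v)^2$. For $\eps\le1/4$, the constant $\gamma$ depends only on an upper bound for $a$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
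Under (iii) we have $Q<\eps$ almost everywhere, which suffices. Assume (i) or (ii). We write $v=v_0+v_\perp$, where $v_0$ is radial and $v_\perp$ has zero mean on circles. Both sides of \eqref{eq:key} split accordingly, and $\Var_Q(v_\perp)=\|v_\perp\|_Q^2$.

\step{1} We use $n$ as the variable for $v_0$. The Poincar\'e inequality for the Legendre operator on $(0,m)$ gives
\[
\Var_Q(v_0)\le\pi\int_0^mn(m-n)\,|\partial_nv_0|^2\,dn,\qquad\text{while}\qquad\|\nabla v_0\|_2^2=4\pi\int_0^mzQ\,|\partial_nv_0|^2\,dn .
\]
By Lemma~\ref{lem:iso} we get $(1+b/a)\Var_Q(v_0)\le\|\nabla v_0\|_2^2$. Here $b=2-\eps m>0$ in case (i), and $b=0$ in case (ii). In particular \eqref{eq:key} holds for $v_0\ne0$.

\step{2} Set $c:=2\eps m/5$. We claim that
\begin{equation}\label{eq:c}
\eps S-\frac S{2z}\le c .
\end{equation}
This is clear if $y:=\eps z\le1/2$. Otherwise, Lemma~\ref{lem:QP} and $1-e^{-y}\le2y/(2+y)$ bound the left-hand side by $\eps m\,\frac{2y-1}{y(2+y)}$. This is at most $c$, because $2y^2-6y+5>0$.

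Let $r=|x|$ and $\Delta_1:=\partial_r^2+r^{-1}\partial_r-r^{-2}$. Differentiating $-\Delta P=Q-\eps S$ in $r$, and using $-\partial_rP=S/r$ and \eqref{eq:ODE}, we obtain
\[
-\Delta_1(S/r)=Q\,(S/r+r)+\eps r\,(Q-\eps S).
\]
Since $\Delta_1r=0$, the positive function $\psi:=S/r+cr$ satisfies
\[
(-\Delta_1+\eps-Q)\,\psi=r\Big[(1+\eps-c)\,Q+\eps\Big(c-\eps S+\frac S{2z}\Big)\Big].
\]
In both cases (i) and (ii), we have $1+\eps-c\ge1/2$. Also $\psi\le(c+a/2)\,r$. By \eqref{eq:c}, we deduce
\[
(-\Delta_1+\eps)\,\psi\ge\Big(1+\frac1{2c+a}\Big)Q\psi .
\]
The ground state inequality now gives
\[
N(v_\perp)^2\ge\int\Big(|\partial_rv_\perp|^2+\frac{|v_\perp|^2}{r^2}+\eps|v_\perp|^2\Big)\ge\int\frac{(-\Delta_1+\eps)\psi}\psi\,|v_\perp|^2\ge\Big(1+\frac1{2c+a}\Big)\|v_\perp\|_Q^2 ,
\]
first for $v_\perp\in C_c^\infty(\R^2\setminus\{0\})$ and then by density. For $\eps\le1/4$ we have $b\ge1$ and $c\le1$, which gives the last assertion.
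\end{proof}

We next consider the nonnegative self-adjoint operator $A\rho:=-Q^{-1}\Div(Q\nabla\rho)$ on $L^2(Q\,dx)$. Note that $\Delta h+\Div(xh-h\nabla P)=-QA(h/Q)$.

\begin{lem}\label{lem:mix}
There is $C_P$, depending only on an upper bound for $a$, such that $\Var_Q(\rho)\le C_P\|\nabla\rho\|_Q^2$. Moreover, let $B(t,x)$ be a vector field with $C_P\|B\|_\infty^2\le1/2$, and let $h\in C_t(L^2_k)\cap L^2_{t,\rm loc}(H^1_k)$ solve
\begin{equation}\label{eq:FP}
\partial_th=-QA(h/Q)-\Div(hB).
\end{equation}
\begin{enumerate}
\item If $h/Q\in L^2(Q\,dx)$ initially, then
\[
2C_P\frac d{dt}\Var_Q(h/Q)\le-\Var_Q(h/Q)+\frac{(\int h)^2}{\int Q}.
\]
\item If $\int h=0$, then $\|h(t)\|_1\to0$ as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We have $|\nabla\log Q|\ge|x|$ and $-\Delta\log Q=2+Q-\eps S\le2+a$. An integration by parts and Young's inequality give
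\[
\|x\rho\|_Q^2\le4\|\nabla\rho\|_Q^2+(4+2a)\|\rho\|_Q^2 .
\]
With $R^2=8+4a$, we deduce $\|\rho\|_Q^2\le2\int_{|x|\le R}Q\rho^2+\|\nabla\rho\|_Q^2$. On this ball, $e^{-(1+a/2)R^2/2}\le Q/a\le1$. We subtract from $\rho$ its mean on the ball and conclude by the usual Poincar\'e inequality.

For $\rho=h/Q$, equation \eqref{eq:FP} gives $\frac d{dt}\|\rho\|_Q^2\le-\|\nabla\rho\|_Q^2+\|B\|_\infty^2\|\rho\|_Q^2$, whence (1). This proves (2) for data in $L^2(Q^{-1}dx)$. The general case follows by density, since \eqref{eq:FP} is a contraction in $L^1$.
\end{proof}

The last inequality controls the Fisher information $I(f):=4\|\nabla\sqrt f\|_2^2$ by the dissipation of the free energy. No bound on the entropy is involved.

\begin{lem}\label{lem:coer}
For $M_1<8\pi$ there is $C$ such that, for all $f\ge0$ with $\sqrt f\in H^1$ and $\int f\le M_1$, and for all $\varphi\in H^2$,
\[
\|f\|_2^2+I(f)\le C\Big(\|2\nabla\sqrt f-\sqrt f\,\nabla\varphi\|_2^2+\|\Delta\varphi+f\|_2^2\Big).
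\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:coer}]
By Ladyzhenskaya's inequality, $\|f\|_2^2\lesssim M_1I(f)$, so it is enough to bound $I(f)$. All the terms scale in the same way under $(f,\varphi)\mapsto(\ell^2f(\ell\,\cdot),\varphi(\ell\,\cdot))$. If the inequality fails, there are thus $f_j=\psi_j^2$ and $\varphi_j$ such that $I(f_j)=1$ and
\[
2\nabla\psi_j-\psi_j\nabla\varphi_j\to0,\qquad e_j:=\Delta\varphi_j+f_j\to0\qquad\text{in }L^2 .
\]
Expanding the square and integrating by parts, we get
\[
\|2\nabla\psi_j-\psi_j\nabla\varphi_j\|_2^2\ge1+2\int f_j\Delta\varphi_j=1-2\|f_j\|_2^2+2\int f_je_j .
\]
Hence $(\psi_j)$ is bounded in $H^1$ and bounded away from zero in $L^4$. By Lions' lemma \cite[Lemma~I.1]{Lio}, after translations and up to a subsequence, $\psi_j\to\psi\neq0$ weakly in $H^1$ and strongly in $L^4_{\rm loc}$.

The norms $\|\nabla^2\varphi_j\|_2=\|e_j-f_j\|_2$ and $\|\psi_j\nabla\varphi_j\|_2$ are bounded. Let $\Omega$ be a ball on which $\psi\not\equiv0$, and let $\xi_j$ be the mean of $\nabla\varphi_j$ on $\Omega$. Then
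\[
|\xi_j|\,\|\psi_j\|_{L^2(\Omega)}\le\|\psi_j\nabla\varphi_j\|_2+\|\psi_j\|_4\|\nabla\varphi_j-\xi_j\|_{L^4(\Omega)}\le C .
\]
Up to additive constants and a subsequence, $\varphi_j$ therefore converges weakly in $H^2_{\rm loc}$ to some $\varphi$, with $2\nabla\psi=\psi\nabla\varphi$ and $-\Delta\varphi=\psi^2$.

The first equation says that $\psi e^{-\varphi/2}$ is a positive constant. So $w:=\log\psi^2$ is a smooth solution to $-\Delta w=e^w$ in $\R^2$ with $\int e^w\le M_1$. By the theorem of Chen and Li \cite{CL}, every solution with $\int e^w<\infty$ has $\int e^w=8\pi$. This is a contradiction.
\end{proof}

\section{Semigroup estimates for the linearized system}\label{sec:lin}

In this section the constants may depend on $\eps$ and $a$. We start with two energy estimates. If $\partial_tg=\Delta g+\Div(xg)+\Div G$, we use
\[
\la\Delta g+\Div(xg),g\ra_{L^2_k}=-\|\nabla g\|_{L^2_k}^2+\int\big(1-k+O(\la x\ra^{-2})\big)g^2\la x\ra^{2k}
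\]
to find constants $C_0,R,C$ such that
\begin{equation}\label{eq:E1}
\frac d{dt}\|g\|_{L^2_k}^2+\|g\|_{H^1_k}^2\le C_0\|g\|_{L^2(B_R)}^2+C\|G\|_{L^2_k}^2 .
\end{equation}
If $\eps\partial_tv=\Delta v+\eps x\cdot\nabla v+h$, then for $\sigma\in\{s,1\}$ the Fourier transform gives
\[
\frac12\frac d{dt}\|v\|_{\dot H^\sigma}^2+(1-\sigma)\|v\|_{\dot H^\sigma}^2+\frac1\eps\|v\|_{\dot H^{\sigma+1}}^2\le\frac1\eps\|h\|_{\dot H^{\sigma-1}}\|v\|_{\dot H^{\sigma+1}} .
\]
Since $L^1\cap L^2\subset\dot H^{\sigma-1}$ and $\|v\|_{\dot H^1}^2\le\|v\|_{\dot H^s}^2+\|v\|_{\dot H^{s+1}}^2$, there is $c>0$ such that
\begin{equation}\label{eq:E2}
\frac d{dt}\|v\|_{\dot H^s\cap\dot H^1}^2+c\,\|v\|_{\dot H^s\cap\dot H^2}^2\le C\|h\|_{L^1\cap L^2}^2 .
\end{equation}
For $h=0$, the semigroup of this last equation is
\begin{equation}\label{eq:U}
\UU(t)v=(e^{\vartheta(t)\Delta}v)(e^t\,\cdot),\qquad\vartheta(t):=\frac{e^{2t}-1}{2\eps}.
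\end{equation}

By \eqref{eq:E1} and \eqref{eq:E2}, the operator
\[
\BB(g,v):=\big(\Delta g+\Div(xg)-C_0{\bf1}_{B_R}g,\ \eps^{-1}\Delta v+x\cdot\nabla v\big)
\]
generates an exponentially decaying semigroup on $\XX$. Its lower order perturbation $\LL$ generates a strongly continuous semigroup which preserves $\XX_0$. Moreover, any solution $X=(g,v)$ of
\begin{equation}\label{eq:lin}
\partial_tX=\LL X+(\Div G,0)
\end{equation}
satisfies
\begin{equation}\label{eq:E3}
\frac d{dt}\|X\|_\XX^2+c\,\|X\|_\YY^2\le C\|X\|_\XX^2+C\|G\|_{L^2_k}^2 .
\end{equation}

\begin{prop}\label{prop:lin}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}. There is $\lambda>0$ such that the solution to \eqref{eq:lin} with $X(0)\in\XX_0$ satisfies
\[
\|X\|_\ZZ:=\|e^{\lambda t}X\|_{L^\infty_t(\XX)}+\|e^{\lambda t}X\|_{L^2_t(\YY)}\lesssim\|X(0)\|_\XX+\|e^{\lambda t}G\|_{L^2_t(L^2_k)} .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
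{\sl Step 1.} We show that $e^\LL-e^\BB$ is compact on $\XX$. Let $X_j\rightharpoonup0$ in $\XX$ and set $(g_j,v_j)(t):=e^{t\LL}X_j$. By \eqref{eq:E3}, this sequence tends weakly to $0$ in $L^2(0,1;\YY)$. By the equation and the Aubin-Lions lemma, $g_j$ and $\nabla v_j$ tend to $0$ strongly in $L^2(0,1;L^2_{\rm loc})$.

Since $\nabla P$ and $\la x\ra^kQ$ vanish at infinity, $g_j\nabla P+Q\nabla v_j\to0$ in $L^2(0,1;L^2_k)$. Since $k>1$, also $g_j\to0$ in $L^2(0,1;L^1\cap L^2)$. The function $(e^{t\LL}-e^{t\BB})X_j$ solves the equation associated with $\BB$, with zero initial datum and with source
\[
\big(C_0{\bf1}_{B_R}g_j-\Div(g_j\nabla P+Q\nabla v_j),\ g_j/\eps\big).
\]
The energy estimates show that it tends to $0$ in $\XX$ at $t=1$.

\step{2} We show that $\LL$ has no eigenvalue $\zeta$ with $\Re e\,\zeta\ge0$ in the complexification of $\XX_0$. Let $\LL(g,v)=\zeta(g,v)$. Then $(g,v)\in\YY$ by \eqref{eq:E3}, and $v\in L^{2/(1-s)}\subset L^2(Q\,dx)$. Define
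\[
\rho:=A(\zeta+A)^{-1}(v-\la v\ra_Q).
\]
The spectral theorem gives $\|\rho\|_Q^2\le\Var_Q(v)$, because $|\alpha/(\zeta+\alpha)|\le1$ for $\alpha>0$.

The function $Q\rho\in H^1_k$ has zero mass and solves the same equation as $g$, namely $\zeta g+QA(g/Q)=QAv$. Thus $e^{\zeta t}(g-Q\rho)$ is a solution of zero mass to \eqref{eq:FP} with $B=0$. By Lemma~\ref{lem:mix}(2), $g=Q\rho$, and so
\[
\Big|\int g\,\bar v\Big|\le\Var_Q(v).
\]

Since $\UU(t)$ decays on $\dot H^s\cap\dot H^1$, the second equation gives $v=\eps^{-1}\int_0^\infty e^{-\zeta t}\UU(t)g\,dt$. As $\|\UU(t)g\|_2\le e^{-t}\|g\|_2$, we have $v\in H^1$. We test the second equation against $\bar v\,\chi(x/\ell)$, where $\chi$ is a cutoff function, and let $\ell\to\infty$. We get
\[
\eps\,\Re e\,\zeta\,\|v\|_2^2+N(v)^2=\Re e\int g\,\bar v\le\Var_Q(v).
\]
By Proposition~\ref{prop:key}, $v=0$, and then $g=0$.

\step{3} By Step 1, the essential growth bound of $e^{t\LL}$ is negative on $\XX$, hence on $\XX_0$. In any closed half-plane to the right of this bound, the spectrum consists of finitely many eigenvalues, and the growth bound is the maximum of the essential growth bound and the spectral bound \cite[Corollary~IV.2.11]{EN}. By Step 2, there is thus $\lambda>0$ such that $\|e^{t\LL}\|_{\XX_0\to\XX_0}\lesssim e^{-2\lambda t}$.

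Let $X_1$ solve \eqref{eq:lin} with $\LL-K$ in place of $\LL$ and with $X_1(0)=X(0)$. It takes values in $\XX_0$. For $K$ large, the claimed bound for $X_1$ follows directly from \eqref{eq:E3}. Since
\[
X(t)-X_1(t)=K\int_0^te^{(t-t')\LL}X_1(t')\,dt',
\]
the norm $\|e^{\lambda t}X\|_{L^2_t(\XX)}$ is controlled by the right-hand side of the claim. We multiply \eqref{eq:E3} by $e^{2\lambda t}$ and integrate to conclude.
\end{proof}

\section{Proof of the local stability theorem}\label{sec:local}

As in \cite{ACM}, Ladyzhenskaya's inequality gives, for $X=(g,v)$ and $\tilde X=(\tilde g,\tilde v)$,
\begin{equation}\label{eq:bil}
\|g\nabla\tilde v\|_{L^2_k}\le\|\la x\ra^kg\|_4\|\nabla\tilde v\|_4\lesssim\big(\|X\|_\XX\|X\|_\YY\|\tilde X\|_\XX\|\tilde X\|_\YY\big)^{1/2}.
\end{equation}

We first record the local theory for data of any size. Estimate \eqref{eq:E3} also holds with $Q=P=0$, that is for \eqref{eq:KS} itself. Together with \eqref{eq:bil}, it allows a contraction argument in the norm $\|\la x\ra^kf\|_{L^4_{t,x}}+\|\nabla u\|_{L^4_{t,x}}$, which is small on a short time interval for the linear solution. Thus \eqref{eq:KS} has a unique maximal solution for any datum in $\XX$. By \eqref{eq:E3}, the bound
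\[
\|f\nabla u\|_{L^2_k}^2\lesssim\|\nabla u\|_4^2\,\|f\|_{L^2_k}\|f\|_{H^1_k}
\]
and Gr\"onwall's lemma, the solution can be continued as long as $\int_0^t\|\nabla u\|_4^4$ stays bounded. Testing with the negative part of $f$ shows that $f\ge0$ if $f_0\ge0$.

\begin{proof}[Proof of Theorem~\ref{theo:local}]
Assume (i), (ii) or (iii). By \eqref{eq:bil}, we have $\|e^{\lambda t}g\nabla\tilde v\|_{L^2_t(L^2_k)}\lesssim\|X\|_\ZZ\|\tilde X\|_\ZZ$. Let $\Phi(X)$ be the solution to \eqref{eq:lin} with $G=-g\nabla v$ and initial datum $(g_0,v_0)$. Proposition~\ref{prop:lin} gives
\[
\|\Phi(X)\|_\ZZ\le C\|(g_0,v_0)\|_\XX+C\|X\|_\ZZ^2,\qquad\|\Phi(X)-\Phi(\tilde X)\|_\ZZ\le C(\|X\|_\ZZ+\|\tilde X\|_\ZZ)\|X-\tilde X\|_\ZZ .
\]
For $\eta_0$ small, $\Phi$ is a contraction on the ball of radius $2C\|(g_0,v_0)\|_\XX$. This proves \eqref{eq:local}.

Now let $\eps>1/2$, and take $a$ and $X_*\in\XX_0\setminus\{0\}$ with $\LL X_*=0$ from Proposition~\ref{prop:fold}. Suppose that \eqref{eq:local} holds, and let $X^\delta$ be the solution with datum $\delta X_*$. By \eqref{eq:bil}, $X^\delta/\delta-X_*$ solves \eqref{eq:lin} with zero datum and with $G=O(\delta)$ in $L^2_t(L^2_k)$. By \eqref{eq:E3}, $X^\delta(t)/\delta\to X_*$ as $\delta\to0$, for each $t$. Hence $\|X_*\|_\XX\le Ce^{-\lambda t}\|X_*\|_\XX$ for all $t$, which is absurd.
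\end{proof}

\section{Proof of the uniform bounds}\label{sec:bound}

We need some linear estimates whose constants do not depend on $\eps$.

\begin{lem}\label{lem:heat}
\begin{enumerate}
\item Let $u_0\in\dot H^s\cap\dot H^1$ and $\omega(t):=\UU(t)u_0$. Then $\|\nabla\omega\|_4+\|\nabla\omega\|_\infty+\|\Delta\omega\|_2$ is locally bounded on $(0,\infty)$ and tends to $0$ as $t\to\infty$.
\item Let $h\in L^\infty_t(L^1)$, and let $\varphi$ solve $\eps\partial_t\varphi=\Delta\varphi+\eps x\cdot\nabla\varphi+h$ with $\varphi(0)=0$. With a numerical constant $C$, there holds $\sqrt\eps\,\|\varphi(t)\|_2\le C\|h\|_{L^\infty_t(L^1)}$ and
\[
\limsup_{t\to\infty}\|\nabla\varphi(t)\|_q\le C\limsup_{t\to\infty}\|h(t)\|_{L^1\cap L^p}\qquad\text{for }(p,q)=(2,4),\ (3,\infty).
\]
\item If $\partial_th=\Delta h+\Div(xh)+\Div G$ and $0\le1/p-1/q<1/2$, then
\[
\|h(t+1)\|_q\le C\|h(t)\|_1+C\sup_{[t,t+1]}\|G\|_p .
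\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
By \eqref{eq:U}, $\|\nabla\omega\|_\infty+\|\Delta\omega\|_2\lesssim e^t\vartheta(t)^{-1+s/2}\|u_0\|_{\dot H^s}$ and $\|\nabla\omega\|_2\le\|\nabla u_0\|_2$. This gives (1).

For (2), we write $\varphi(t)=\eps^{-1}\int_0^t\UU(\sigma)h(t-\sigma)\,d\sigma$. The $L^2$ bound follows from $\|\UU(\sigma)h\|_2\lesssim\sqrt\eps\,e^{-\sigma}(e^{2\sigma}-1)^{-1/2}\|h\|_1$. Taking $\vartheta$ as the variable, with $e^{2\sigma}=1+2\eps\vartheta$, we have
\begin{equation}\label{eq:pot}
\nabla\varphi(t,x)=\int_0^{\vartheta(t)}e^{-\sigma}\big(\nabla e^{\vartheta\Delta}h(t-\sigma)\big)(e^\sigma x)\,d\vartheta .
\end{equation}
The $L^q$ norm of the integrand is at most $C\vartheta^{-1/2-1/p+1/q}\|h(t-\sigma)\|_p$, which we use for $\vartheta\le1$. It is also at most $C\vartheta^{-3/2+1/q}\|h(t-\sigma)\|_1$, which we use for $\vartheta\ge1$. Both powers are integrable on these ranges, and (2) follows.

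Finally, (3) is Duhamel's formula for the Fokker-Planck semigroup, which is a rescaled heat semigroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bound}]
In this proof, $c$ and $C$ depend only on $M_1$ and $\eps_1$. We split $u=\varphi+\omega$ as in Lemma~\ref{lem:heat}, with $h=f$. Thus $\eps\|\varphi\|_2^2\le C$. We set
\[
\JJ:=\nabla f-f\nabla\varphi,\qquad e:=\Delta\varphi+f,\qquad\DD:=\int\frac{|\JJ|^2}f+\frac1\eps\|e\|_2^2,\qquad m_2:=\int|x|^2f,
\]
and
\[
\FF:=\int f\log f-\int f\varphi+\frac12\|\nabla\varphi\|_2^2,\qquad\Psi:=\FF+\frac{m_2}2+\frac{M^2}{8\pi}\log\frac1\eps .
\]
By Lemma~\ref{lem:coer}, we have
\begin{equation}\label{eq:fD}
\|f\|_2^2+\|\Delta\varphi\|_2^2\le C\,\DD .
\end{equation}

\step{1} We differentiate $\Psi$. The usual free energy computation \cite{CC} is done in the variables of \eqref{eq:KSstd}, with $\omega$ treated as an external potential. It is justified because $f|\nabla u|^2$ is integrable and the time derivative of the potential is square integrable, locally in time. The entropies in the two sets of variables differ by $2Mt$, and we obtain
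\[
\frac d{dt}\FF=2M-\DD+\int\JJ\cdot\nabla\omega,\qquad\frac12\frac d{dt}m_2=-\int x\cdot(\JJ-f\nabla\omega)-m_2 .
\]
With $\beta:=\sqrt M\,\|\nabla\omega\|_\infty$, the Cauchy-Schwarz and Young inequalities give
\begin{equation}\label{eq:dPsi}
\frac d{dt}\Psi\le2M+2\beta^2-\frac14(\DD+m_2).
\end{equation}

\step{2} We claim that
\begin{equation}\label{eq:Psi}
\frac{m_2}8-C\le\Psi\le C(1+\DD+m_2).
\end{equation}
Let $\Gamma(x)=\frac1{2\pi}K_0(\sqrt\eps|x|)$ be the kernel of $(\eps-\Delta)^{-1}$, and let $y:=(\eps-\Delta)\varphi-f=\eps\varphi-e$. Completing the square, we have
\[
\FF=\int f\log f-\frac12\int f\,\Gamma*f+\frac12\int y\,\Gamma*y-\frac\eps2\|\varphi\|_2^2 ,
\]
where
\[
0\le\frac12\int y\,\Gamma*y\le\frac1{2\eps}\|y\|_2^2\le C+\DD .
\]
The Bessel function satisfies $-\log r\le K_0(r)\le C+\log_+(1/r)$. For $\eps\le\eps_1$, this implies
\[
0\le\Gamma-\kappa-\frac1{4\pi}\log\frac1\eps\le C(1+|x|).
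\]
Therefore
\[
\Big|\Psi-\int f\log f+\frac12\int f\,\kappa*f-\frac{m_2}2-\frac12\int y\,\Gamma*y\Big|\le C(1+\sqrt{m_2}).
\]
The upper bound in \eqref{eq:Psi} follows from $-\kappa\le|x|$, from $\int f\log f\le\|f\|_2^2$ and from \eqref{eq:fD}. For the lower bound we use the logarithmic Hardy-Littlewood-Sobolev inequality \cite{CaLo},
\[
\frac12\int f\,\kappa*f\le\frac M{8\pi}\int f\log f+C,
\]
and the classical estimate $\int f\log f\ge-m_2/4-C$.

\step{3} By \eqref{eq:dPsi} and \eqref{eq:Psi}, $\DD$ is integrable on any bounded interval of existence that stays away from $t=0$. By \eqref{eq:fD}, \eqref{eq:E2} and Ladyzhenskaya's inequality, the same holds for $\|\nabla u\|_4^4$. The solution is therefore global. Moreover
\[
\frac d{dt}\Psi+c\,\Psi+\frac18(\DD+m_2)\le C+2\beta^2 ,
\]
and $\beta\to0$. Using \eqref{eq:Psi}, \eqref{eq:fD} and Lemma~\ref{lem:heat}(1), we deduce
\begin{equation}\label{eq:abs}
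\limsup_{t\to\infty}\Big(m_2(t)+\int_t^{t+1}\big(\|f\|_2^2+\|\Delta u\|_2^2\big)\Big)\le C .
\end{equation}

\step{4} We have
\[
\frac12\frac d{dt}\|f\|_2^2+\|\nabla f\|_2^2=\|f\|_2^2-\frac12\int f^2\Delta u\le\|f\|_2^2+C\|\Delta u\|_2\|f\|_2\|\nabla f\|_2 .
\]
Hence $\frac d{dt}\|f\|_2^2\le C(1+\|\Delta u\|_2^2)\|f\|_2^2$. By \eqref{eq:abs} and the uniform Gr\"onwall lemma, $\limsup\|f\|_2\le C$.

We now apply Lemma~\ref{lem:heat} four times, each time bounding an upper limit as $t\to\infty$ by $C$. Parts (1) and (2) bound $\|\nabla u\|_4$. Part (3), with $G=-f\nabla u$ and $(p,q)=(4/3,3)$, bounds $\|f\|_3$. Parts (1) and (2) then bound $\|\nabla u\|_\infty$. Part (3), with $(p,q)=(3,\infty)$, finally bounds $\|f\|_\infty$.
\end{proof}

\section{Proof of the global stability theorem}\label{sec:global}

We first show that a solution converges as soon as its drift stays close to that of the profile. The point is that the required closeness does not degenerate as $\eps\to0$.

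\begin{prop}\label{prop:trap}
Let $\eps\le1/2$ and let $(Q,P)$ be a profile. With the constants of Proposition~\ref{prop:key} and Lemma~\ref{lem:mix}, set $\eta:=(1-\gamma)/(4\sqrt{C_P})$. Let $(f,u)$ be a solution to \eqref{eq:KS} such that $f\ge0$, $\int f=\int Q$ and
\[
\limsup_{t\to\infty}\|\nabla u(t)-\nabla P\|_\infty<\eta .
\]
Then $\|(f(t)-Q,u(t)-P)\|_\XX\lesssim e^{-\lambda t}$, with $\lambda$ as in Theorem~\ref{theo:local}.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
Set $(g,v):=(f-Q,u-P)$. By Theorem~\ref{theo:bound} and the assumption, there is $t_0$ such that $f$ is bounded and $\|\nabla v\|_\infty\le\eta$ on $[t_0,\infty)$.

\step{1} We remove the tails of $f$. The density $f$ solves \eqref{eq:FP} with $B=\nabla v$. Let $f_1$ solve the same linear equation with $f_1(t_0)=Q$. By Lemma~\ref{lem:mix}, $\|f_1/Q\|_Q$ is bounded and $\|f-f_1\|_1\to0$. By Lemma~\ref{lem:heat}(3), with $(p,q)=(2,3)$ and then $(3,\infty)$, $f_1$ is bounded for large times. Thus $f-f_1\to0$ in $L^1\cap L^3$.

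Let $g_1:=f_1-Q$, and let $v_1$ solve
\[
\eps\partial_tv_1=\Delta v_1+\eps x\cdot\nabla v_1+g_1,\qquad v_1(t_0)=0 .
\]
Then $v_2:=v-v_1$ solves the same equation with source $f-f_1$ and datum $v(t_0)$. By Lemma~\ref{lem:heat}, $\|\nabla v_2\|_\infty\to0$.

\step{2} The function $\rho:=g_1/Q$ satisfies $\la\rho\ra_Q=0$ and
\[
\partial_tg_1=-QA\rho+QAv_1-\Div(g_1\nabla v+Q\nabla v_2).
\]
Let $\psi:=A^{-1}\rho$, so that $\|\nabla\psi\|_Q^2\le C_P\|\rho\|_Q^2$, and define
\[
H:=\|\nabla\psi\|_Q^2+\eps\|v_1\|_2^2 .
\]
Testing the equations for $g_1$ and $v_1$ against $\psi$ and $v_1$, we get
\[
\frac12\frac{dH}{dt}=-\|\rho\|_Q^2-N(v_1)^2+2\int Q\rho\,v_1+\int Q\,(\rho\nabla v+\nabla v_2)\cdot\nabla\psi .
\]
By Proposition~\ref{prop:key}, the third term is at most $\gamma(\|\rho\|_Q^2+N(v_1)^2)$. The last term is at most
\[
\frac{1-\gamma}4\|\rho\|_Q^2+\sqrt{MC_P}\,\|\nabla v_2\|_\infty\|\rho\|_Q .
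\]
Hence
\[
\frac{dH}{dt}+(1-\gamma)\big(\|\rho\|_Q^2+N(v_1)^2\big)\le C\|\nabla v_2\|_\infty^2 .
\]
Since $H\le(1+C_P)(\|\rho\|_Q^2+N(v_1)^2)$, we deduce that $H\to0$ and that $\int_t^{t+1}\|\rho\|_Q^2\to0$. By Lemma~\ref{lem:mix}(1), $\frac d{dt}\|\rho\|_Q^2$ is bounded from above. Therefore $\|\rho(t)\|_Q\to0$.

\step{3} It follows that $g\to0$ in $L^1$, and hence in $L^1\cap L^3$. By \eqref{eq:E2} and Lemma~\ref{lem:heat}, $v\to0$ in $\dot H^s\cap\dot H^1$ and $\|\nabla v\|_\infty\to0$. We apply \eqref{eq:E1} with $G=-g\nabla P-g\nabla v-Q\nabla v$. Since $\nabla P$ vanishes at infinity, for large $t$ we get
\[
\frac d{dt}\|g\|_{L^2_k}^2+\frac12\|g\|_{L^2_k}^2\le C\|g\|_2^2+C\|\nabla v\|_\infty^2\longrightarrow0 .
\]
Thus $(g,v)\to0$ in $\XX$, and Theorem~\ref{theo:local} applies from some time on.
\end{proof}

We next consider the parabolic-elliptic equation
\begin{equation}\label{eq:PE}
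\partial_tf=\Delta f+\Div(xf-f\nabla\kappa*f).
\end{equation}
For $M\in(0,8\pi)$, it has a unique nonnegative steady state $G_M$ of mass $M$ with finite second moment and finite entropy; see \cite{BDP,BKLN,CD} and \cite[Theorem~4.1]{EM}. We set $G_0:=0$.

\begin{lem}\label{lem:PE}
Let $f\ge0$ be a bounded solution to \eqref{eq:PE} on $\R\times\R^2$, with mass $M<8\pi$ and bounded second moment. Then $f\equiv G_M$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:PE}]
We may assume that $M>0$. The second moment solves $\frac d{dt}m_2=4M(1-M/8\pi)-2m_2$. Being bounded on $\R$, it is constant. The free energy
\[
\EE(f):=\int f\log f-\frac12\int f\,\kappa*f
\]
is bounded. Since $m_2$ is constant, the classical identity \cite{BDP,EM} reads
\[
\frac d{dt}\EE(f)=-\int\frac{|\nabla f+xf-f\nabla\kappa*f|^2}f .
\]
The dissipation is thus integrable on $\R$, and tends to $0$ along sequences $t_j^\pm\to\pm\infty$. By parabolic regularity and tightness, $f(t_j^\pm)$ has subsequences converging in $L^1\cap L^3$. Their limits are steady states, hence equal to $G_M$. The bounds on $\|f\|_\infty$ and $m_2$ give $\EE(f(t_j^\pm))\to\EE(G_M)$. So the dissipation vanishes identically and $f\equiv G_M$.
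\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:global}]
Let $C_*=C_*(M_1,1)$. Theorem~\ref{theo:bound}, applied to the profiles themselves, shows that $a\le C_*$ whenever $\eps\le1/4$ and $M_\eps(a)\le M_1$. Consequently $\gamma$ and $C_P$, and thus the constant $\eta$ of Proposition~\ref{prop:trap}, can be chosen to depend only on $M_1$.

Suppose that no $\eps_0$ works. By Proposition~\ref{prop:trap}, there are $\eps_j\to0$, nonnegative solutions $(f_j,u_j)$ and profiles $(Q_j,P_j)$ of the same mass $M_j\to M\in[0,M_1]$, such that
\[
\limsup_{t\to\infty}\|\nabla u_j(t)-\nabla P_j\|_\infty\ge\eta .
\]
We split $u_j=\varphi_j+\omega_j$ as in Section~\ref{sec:bound}. We choose $t_j\ge2j$ such that
\begin{equation}\label{eq:far}
\|\nabla u_j(t_j)-\nabla P_j\|_\infty\ge\eta/2 ,
\end{equation}
and so large that, on $[t_j-j,\infty)$, the quantity in \eqref{eq:bound} is at most $2C_*$ and $\|\nabla\omega_j\|_\infty\le1/j$.

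The functions $f_j(t_j+\cdot)$ are bounded and solve parabolic equations in divergence form with locally bounded drifts, uniformly in $j$. They are thus locally equi-H\"older. Their second moments are bounded, so a subsequence converges in $C_{\rm loc}(\R;L^1\cap L^3)$ to a bounded function $f\ge0$ with mass $M$ and bounded second moment.

Fix $t\in\R$ and consider formula \eqref{eq:pot} for $\nabla\varphi_j(t_j+t)$. The integrand is dominated by $C\min(\vartheta^{-5/6},\vartheta^{-3/2})$. For fixed $\vartheta$ we have $\sigma=\frac12\log(1+2\eps_j\vartheta)\to0$. Hence the integrand converges uniformly in $x$ to $\nabla e^{\vartheta\Delta}f(t)$, which is continuous and vanishes at infinity. It follows that
\[
\nabla u_j(t_j+t)\longrightarrow\int_0^\infty\nabla e^{\vartheta\Delta}f(t)\,d\vartheta=\nabla\kappa*f(t)\qquad\text{in }L^\infty(\R^2).
\]
So $f$ solves \eqref{eq:PE} on $\R\times\R^2$, and $f\equiv G_M$ by Lemma~\ref{lem:PE}. In particular $\nabla u_j(t_j)\to\nabla\kappa*G_M$ uniformly.

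The same argument applies to the stationary solutions $(Q_j,P_j)$. Along a further subsequence, it gives $\nabla P_j\to\nabla\kappa*G_M$ uniformly. This contradicts \eqref{eq:far}.
\end{proof}

\end{document}
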